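\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide}

\title[Multiplier fibers with multiple fixed points]{Fixed-Point Multipliers of Polynomial Maps: the Fibers with Multiple Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 05A19, 14D20, 30F30}
\keywords{fixed-point multipliers, multiple fixed points, irreducible components, Euler characteristic, polynomial vector fields}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Roman{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

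\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\hfib}{\widehat{\Phi}_d^{-1}(\bar{\lambda})}
\newcommand{\fib}{\Phi_d^{-1}(\bar{\lambda})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\J}{\,|\,}
\newcommand{\st}[2]{\left[\begin{matrix}#1\\ #2\end{matrix}\right]}

\begin{document}

\begin{abstract}
Let $\widehat{\Phi}_d$ send a monic centered polynomial of degree $d$ to the unordered collection of its fixed-point multipliers. Sugiyama's formula counts the points of $\hfib$ when no multiplier equals $1$, and a formula of Chen and Prado covers the other finite fibers. We treat all the remaining fibers, which have positive dimension. With no genericity assumption on $\bar\lambda$, we find the number of irreducible components of each dimension, both before and after passing to affine conjugacy classes. We also determine the connected components, and extend the counting formula to a closed formula for the Euler characteristic.
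\end{abstract}

\maketitle

\section{Introduction}

Let $\MC_d$ be the space of monic centered complex polynomials of degree $d$, and let $\MP_d$ be the space of affine conjugacy classes of polynomials of degree $d$. The multipliers at the $d$ finite fixed points define maps
\[
 \widehat{\Phi}_d:\MC_d\to\widetilde{\Lambda}_d\qquad\text{and}\qquad \Phi_d:\MP_d\to\widetilde{\Lambda}_d,
\]
where $\widetilde{\Lambda}_d\subset\C^d/\mathfrak{S}_d$ is cut out by the holomorphic fixed point formula.

Fujimura~\cite{F} showed that $\Phi_d$ has degree $(d-2)!$. For collections $\bar\lambda$ not containing $1$, Sugiyama gave a recursive count of $\fib$ in~\cite{S1} and a closed formula for $\#\hfib$ in~\cite{S2}. A formula of the same shape counts weighted plane trees~\cite{K}. The multiplier $1$ belongs to multiple fixed points, and later work deals with these by prescribing their multiplicities and holomorphic indices as well. The resulting finite sets were counted for generic indices by Gendron and Tahar~\cite{GT} and by Sugiyama~\cite{S3}, and for all indices by Chen and Prado~\cite{CP}.

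The multipliers determine these additional data only if $1$ occurs at most three times in $\bar\lambda$. Otherwise the fiber has positive dimension, and the counts above concern its slices. They do not tell how the slices fit together into components. Components of related spaces of differentials have been classified when there are several zeros and all the residues are fixed and generic~\cite{CGPT}, and when certain sums of residues are required to vanish~\cite{LW}. The fibers considered here are of another kind, since some residues take arbitrary fixed values while the others are free.

In this paper we remove the restriction on $\bar\lambda$. The cardinality of a finite fiber has two natural extensions, the number of irreducible components and the Euler characteristic, and we compute both for every fiber of $\widehat{\Phi}_d$ left out of~\cite{S2} (Theorems~\ref{main1} and~\ref{main2}). In positive dimension they behave very differently. The Euler characteristic involves all the vanishing partial sums of the indices, as Sugiyama's formula does. The number of components of a given dimension is at most three, and is unaffected by these sums except for one symmetry.

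The results are stated in Sections~\ref{sec2} and~\ref{sec3}. Section~\ref{sec4} proves Theorem~\ref{main1} and is the main part of the paper. Section~\ref{sec5} derives Theorem~\ref{main2} from the formula of Chen and Prado. The Appendix checks both theorems in one case by direct elimination.

\section{Main result 1}\label{sec2}

Let $d\ge3$. We put
\[
 \Lambda_d:=\Bigl\{\lambda\in\C^d\Bigm|\sum_{i=1}^d\prod_{j\ne i}(1-\lambda_j)=0\Bigr\},\qquad \widetilde{\Lambda}_d:=\Lambda_d/\mathfrak{S}_d,
\]
and write $\bar\lambda$ for the class of $\lambda$. The group $G$ generated by $\xi:=\exp\bigl(2\pi\sqrt{-1}/(d-1)\bigr)$ acts on $\MC_d$ by $f(z)\mapsto\xi f(\xi^{-1}z)$, and $\MP_d=\MC_d/G$. Fibers are always regarded as reduced varieties.

\begin{definition}
We order the entries of $\lambda\in\Lambda_d$ so that
\[
 \lambda=(\lambda_1,\dots,\lambda_n,\underbrace{1,\dots,1}_{m}),\qquad n+m=d,\qquad\lambda_1,\dots,\lambda_n\ne1.
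\]
We put $r_i:=1/(\lambda_i-1)$, and $r_I:=\sum_{i\in I}r_i$ for $I\subseteq\{1,\dots,n\}$. We denote by $\mathfrak{S}(\lambda)$ the stabilizer of $(\lambda_1,\dots,\lambda_n)$ in $\mathfrak{S}_n$.
\end{definition}

The value $m=1$ does not occur. For $m\ge2$ there is no relation among $\lambda_1,\dots,\lambda_n$. The case $m=0$ is the subject of~\cite{S2}.

\begin{theorem}[Sugiyama]\label{thmS}
If $m=0$, then
\[
 \#\hfib=\frac{1}{\#\mathfrak{S}(\lambda)}\sum_{\mathbb{I}}(1-d)^{\#\mathbb{I}-1}\prod_{I\in\mathbb{I}}(\#I-1)!,
\]
where $\mathbb{I}$ runs over the partitions of $\{1,\dots,d\}$ into sets $I$ with $r_I=0$.
\end{theorem}

The fibers with $m=2$ or $3$ are also finite, and are counted in Section~\ref{sec3}. Here we consider all the others.

\begin{definition}
For an integer $k$ with $m/3\le k\le m/2$, we put $g:=2$ if $m=2k$, $g:=3$ if $m=3k$, and $g:=1$ otherwise. We define $\varepsilon,\eta\in\{0,1\}$ by
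\begin{align*}
 \varepsilon=1&\iff g=2\text{ and }\lambda_1,\dots,\lambda_n\text{ are pairwise distinct},\\
 \eta=1&\iff k=2,\ g\ge2,\text{ and }(-r_1,\dots,-r_n)\text{ is a permutation of }(r_1,\dots,r_n).
\end{align*}
\end{definition}

\begin{mtheorem}\label{main1}
Let $\lambda\in\Lambda_d$ be arbitrary with $m\ge4$.
\begin{enumerate}
\item The dimensions of the irreducible components of $\hfib$, and of $\fib$, are the integers $k-1$ with $m/3\le k\le m/2$. The number of components of dimension $k-1$ is as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 &\hfib&\fib\\ \hline
 n=0&1&1\\
 n=1&g&1\\
 n=2,\ \lambda_1\ne\lambda_2&g&g\\
 n=2,\ \lambda_1=\lambda_2&\lceil g/2\rceil&\lceil g/2\rceil\\
 n\ge3\text{ odd}&1+\varepsilon&1\\
 n\ge4\text{ even}&1+\varepsilon+\eta&1+\varepsilon+\eta
\end{array}
\]
\item If $m=4$, the irreducible components of either fiber are pairwise disjoint. If $m\ge5$, both fibers are connected.
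\end{enumerate}
\end{mtheorem}

\begin{remark}
The term $\varepsilon$ comes from a square root of $\prod_i(\lambda_i-1)$. The term $\eta$ counts a curve on which $f(z)-z$ is an even polynomial. They play the roles of the parity and the hyperelliptic component in the classification of Kontsevich and Zorich~\cite{KZ}. Invariants of these kinds also appear in~\cite{CGPT,LW}. The difficulty is to show that no special value of $\lambda$ produces any further component.
\end{remark}

The proof also gives the following statement, in which the other multipliers are left free.

\begin{corollary}\label{cor}
Let $n\le d-5$ and $\lambda_1,\dots,\lambda_n\in\C\setminus\{1\}$. The polynomials in $\MC_d$ having $n$ distinct fixed points with multipliers $\lambda_1,\dots,\lambda_n$ form an irreducible variety.
\end{corollary}

\section{Main result 2}\label{sec3}

We turn to the Euler characteristic $\chi$. The known finite count is the following.

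\begin{theorem}[Chen and Prado {\cite[Theorem 1.2]{CP}}]\label{thmCP}
Let $e_1,\dots,e_l$ be positive integers with sum $d$. Let $\rho_1,\dots,\rho_l\in\C$ have sum $0$, with $\rho_s\ne0$ whenever $e_s=1$. The number of tuples of distinct points $(z_1,\dots,z_l)$ such that $\sum e_sz_s=0$ and $dz/\prod(z-z_s)^{e_s}$ has residue $\rho_s$ at each $z_s$ is
\[
 \sum_{\mathbb{J}}(1-d)^{\#\mathbb{J}-1}\prod_{J\in\mathbb{J}}\frac{(e_J-1)!}{(e_J-\#J)!},\qquad e_J:=\sum_{s\in J}e_s,
\]
where $\mathbb{J}$ runs over the partitions of $\{1,\dots,l\}$ into sets $J$ with $\sum_{s\in J}\rho_s=0$.
\end{theorem}

The case $l=1$ is trivial. For $l\ge2$, the count in~\cite{CP} is taken modulo the free action of $G$, so we have multiplied it by $d-1$.

\begin{definition}
For $m\ge2$, let $\mathfrak{D}(\lambda)$ be the set of families $\mathbb{I}$ of pairwise disjoint non-empty sets $I\subseteq\{1,\dots,n\}$ with $r_I=0$. The empty family is included. With $|\mathbb{I}|:=\sum_{I\in\mathbb{I}}\#I$, we put
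\begin{align*}
 t_d(\lambda)&:=\sum_{\mathbb{I}\in\mathfrak{D}(\lambda)}(1-d)^{\#\mathbb{I}}\,\frac{(d-1-|\mathbb{I}|)!}{(m-1)!}\prod_{I\in\mathbb{I}}(\#I-1)!,\\
 \gamma_{m,n}&:=\sum_{k=1}^{\lfloor m/2\rfloor}\frac1k\binom{-n}{k-1}\binom{m-k-1}{k-1}.
\end{align*}
\end{definition}

\begin{mtheorem}\label{main2}
For every $\lambda\in\Lambda_d$ with $m\ge2$,
\[
 \chi\bigl(\hfib\bigr)=\gamma_{m,n}\cdot\frac{t_d(\lambda)}{\#\mathfrak{S}(\lambda)}.
\]
\end{mtheorem}

\begin{remark}
By Theorem~\ref{thmCP}, the second factor is the number of polynomials in the fiber with exactly one multiple fixed point. The first factor depends only on $m$ and $n$. We have $\gamma_{2,n}=\gamma_{3,n}=1$, $\gamma_{4,n}=1-n/2$ and $\gamma_{5,n}=1-n$. For $m=2,3$ the statement is thus a special case of Theorem~\ref{thmCP}, and the new cases are those with $m\ge4$. Theorems~\ref{thmS}, \ref{main1} and~\ref{main2} together give the number of irreducible components and the Euler characteristic of every fiber of $\widehat{\Phi}_d$.
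\end{remark}

\begin{example}
Let $\lambda=(0,0,2,2,1,1,1,1)$, so that $r=(-1,-1,1,1)$. The fiber of $\widehat{\Phi}_8$ is the disjoint union of two irreducible curves. We have $t_8(\lambda)=840-560-42+98=336$, so its Euler characteristic is $-84$.
\end{example}

\section{Proof of Theorem~\ref{main1}}\label{sec4}

For a tuple $\bb=(b_1,\dots,b_k)$ of positive integers with sum $m$, we put
\begin{gather*}
 P(z):=\prod_{i=1}^n(z-\zeta_i)\prod_{j=1}^k(z-w_j)^{b_j},\\
 Y_\bb:=\Bigl\{(\zeta,w)\in\C^{n+k}\Bigm|\sum\zeta_i+\sum b_jw_j=0,\quad r_iP'(\zeta_i)=1\ \ (1\le i\le n)\Bigr\}.
\end{gather*}
On $Y_\bb$, each $\zeta_i$ is a simple root and $r_i$ is the residue of $dz/P$ there. The $w_j$ may coincide. Hence $Y_{(m)}\subseteq Y_{\bb'}\subseteq Y_\bb$ whenever $\bb'$ arises from $\bb$ by adding entries together. The map $(\zeta,w)\mapsto z+P(z)$ is a finite morphism $Y_\bb\to\MC_d$. The group $\mathfrak{S}(\lambda)$ acts on $Y_\bb$ by permuting the $\zeta_i$, and $G$ acts by scalar multiplication. In this section we assume $m\ge4$.

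\begin{lemma}\label{smooth}
The variety $Y_\bb$ is smooth of pure dimension $k-1$. Where the $w_j$ are distinct, the residues of $dz/P$ at $w_1,\dots,w_{k-1}$ are local coordinates. The map $(w_j-w_1)_{j\ge2}$ sends every component onto $\C^{k-1}$. In particular, every component meets $Y_{(m)}$.
\end{lemma}

\begin{proof}
Write $P=\prod_{s=1}^l(z-z_s)^{e_s}$ with distinct $z_s$. A tangent vector $(\dot z_s)$ with $\sum e_s\dot z_s=0$ changes $1/P$ by
\[
 \frac1P\sum_s\frac{e_s\dot z_s}{z-z_s}=O(z^{-d-2}).
\]
If all residues of this function vanish, it has a rational primitive with at most $d$ poles and a zero of order at least $d+1$ at $\infty$. Then it is zero. So any $l-1$ of the residues are local coordinates on the centered configurations $(z_s)$. Since $l>n$, the equations of $Y_\bb$ have independent differentials, even when coincident $w_j$ are moved together. This proves the first two assertions.

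We claim that $(w_j-w_1)_{j\ge2}$ is proper. Otherwise, after translating $w_1$ to $0$, there is a sequence with bounded $w_j$ and with $R:=\max|\zeta_i|\to\infty$. Along a subsequence, $R^{-d}P(Rz)$ tends to a polynomial $P_0$ with a root at $0$ and a root of modulus $1$. The residue of $dz/P_0$ at a non-zero root is the limit of $R^{d-1}r_I$ for a fixed $I$, so it is $0$. Hence all residues of $dz/P_0$ vanish. It therefore has a rational primitive with at most $d-2$ poles and a zero of order $d-1$ at $\infty$, which is absurd. A proper morphism of affine varieties is finite, and the last two assertions follow.
\end{proof}

We call a component of $Y_\bb$ \emph{even} if $k=2$, $b_1=b_2$ and $P(-z)=P(z)$ at all of its points. For $\bb=(2,\dots,2)$ we put
\[
 \delta:=\prod_{i<i'}(\zeta_i-\zeta_{i'})\prod_{i,j}(\zeta_i-w_j).
\]
Since $\delta^2=(-1)^{n(n-1)/2}\prod r_i^{-1}$, the function $\delta$ is locally constant on $Y_\bb$. The theorem rests on the following proposition.

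\begin{proposition}\label{key}
Let $n\ge3$ and $\bb\in\{2,3\}^k$.
\begin{enumerate}
\item If $\bb=(2,\dots,2)$, then $Y_\bb$ has exactly two non-even components, and $\delta$ distinguishes them. Otherwise $Y_\bb$ has exactly one non-even component.
\item Even components exist if and only if $\eta=1$. They then form one $\mathfrak{S}(\lambda)$-orbit.
\item If $m=6$, the non-even component of $Y_{(3,3)}$ meets both components of $Y_{(2,2,2)}$.
\end{enumerate}
\end{proposition}

\begin{proposition}
Proposition~\ref{key} implies Theorem~\ref{main1} and Corollary~\ref{cor}.
\end{proposition}

\begin{proof}
Every integer greater than $1$ is a sum of $2$'s and $3$'s, so $\hfib$ is the union of the images of the $Y_\bb$ with $\bb\in\{2,3\}^k$. Up to order, there is one such $\bb$ for each $k$ with $m/3\le k\le m/2$, and its greatest common divisor is $g$. At a general point of a component of $Y_\bb$ the $w_j$ are distinct, by Lemma~\ref{smooth}. There $P$ determines $\bb$, and it determines $(\zeta,w)$ up to $\mathfrak{S}(\lambda)$ and permutations of the $w_j$ with equal $b_j$. Hence the components of $\hfib$ of dimension $k-1$ correspond to the orbits of components of $Y_\bb$ under these relabelings. For $\fib$ we also divide by $G$.

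If $n=0$, then $Y_\bb=\C^{k-1}$.

If $n=1$, then $Y_\bb$ is given by $r_1\prod x_j^{b_j}=1$ in the coordinates $x_j:=\zeta_1-w_j$. It has $g$ components, distinguished by $\theta:=\prod x_j^{b_j/g}$. Relabelings fix $\theta$, and $\xi$ multiplies it by a primitive $g$-th root of unity.

If $n=2$, we put $s:=\zeta_1-\zeta_2$ and $x_j:=(\zeta_2-w_j)/(\zeta_1-w_j)$. Then $Y_\bb$ is given by
\[
 \prod x_j^{b_j}=-r_1/r_2,\qquad r_1s^{m+1}=\prod(1-x_j)^{b_j}\ne0.
\]
The first equation defines $g$ cosets of a subtorus, distinguished by $\theta:=\prod x_j^{b_j/g}$. On each coset, $1-x_j$ has a non-empty reduced divisor. These divisors share no component, except for the point $(1,1)$ when $k=2$ and $\theta=1$. In either case, the greatest common divisor of the vanishing orders of $\prod(1-x_j)^{b_j}$ divides $m$. The cyclic cover of degree $m+1$ is therefore irreducible, and $Y_\bb$ has $g$ components. The value $\theta$ is fixed by $G$ and by permutations of the $w_j$. If $\lambda_1=\lambda_2$, then $\theta^g=-1$, and exchanging $\zeta_1$ with $\zeta_2$ inverts $\theta$. This leaves $\lceil g/2\rceil$ orbits.

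If $n\ge3$, we apply Proposition~\ref{key}. The function $\delta$ is symmetric in $w$, alternating in $\zeta$, and homogeneous of degree $n(d-1)/2$, so $\xi$ multiplies it by $(-1)^n$. Also, $\eta=1$ forces $n$ to be even. This completes the table.

For $m=4$, the points of either fiber are orbits in the smooth curve $Y_{(2,2)}$, so the components are disjoint. For $m\ge5$, we claim that $Y_{(m)}$ lies in a connected subset of the union of the $Y_\bb$ above. If $m\ne6$, some $\bb$ has $g=1$, and this $Y_\bb$ is connected. Let $m=6$. The claim is trivial for $n=0$, and follows from Proposition~\ref{key}(3) for $n\ge3$. For $n=1,2$, the coordinate $x_1$ takes on $Y_{(6)}$ at least five of the six solutions of an equation $x^6=c$. The components of $Y_{(2,2,2)}$ and of $Y_{(3,3)}$ through such a point are labeled by $x^3$ and by $x^2$. The complete bipartite graph $K_{2,3}$ stays connected when one edge is removed, so the claim holds here too.

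By the claim and Lemma~\ref{smooth}, the fibers are connected. So is the smooth variety $Y_{(1,\dots,1)}$, whose image is the variety in Corollary~\ref{cor}.
\end{proof}

\medskip

The rest of this section proves Proposition~\ref{key}. We encode $P$ by the flow of $\dot z=P(z)$.

\begin{definition}
A \emph{diagram} consists of $2d-2$ points on a circle, called \emph{letters} and numbered counterclockwise by $\mathbb{Z}/(2d-2)$, and of disjoint chords joining some pairs of letters. An unjoined letter is written $o$. The regions cut out by the chords are labeled, and each contains an even number of letters $o$. The arc between the letters $t$ and $t+1$ is a \emph{corner}, of \emph{sign} $(-1)^t$.
\end{definition}

The regions and chords are the vertices and edges of a tree. The two corners next to a chord on one side of it are positive, and the two on the other side are negative. At a vertex without letters $o$, all corners have the same sign.

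Give each chord $c$ a \emph{weight} $\omega_c\in\C$ with $\re\omega_c>0$. For a letter $o$ numbered $t$, take an upper half-plane if $t$ is odd and a lower one if $t$ is even, with boundary line $L_t$ marked at $0$. For a chord $c$ with odd letter $t$ and even letter $t'$, take the strip between the horizontal lines $L_t$ and $L_{t'}$ marked at $0$ and at $2\pi\sqrt{-1}\,\omega_c$. Glue by translation the right halves of $L_t$ and $L_{t+1}$ for odd $t$, and their left halves for even $t$. We use the following case of the classification of polynomial vector fields.

\begin{theorem}[Douady, Estrada and Sentenac~\cite{DES}; Branner and Dias~\cite{BD}]\label{thmBD}
This gluing gives a bijection from weighted diagrams to those monic centered polynomials $P$ of degree $d$, with labeled roots, for which $\dot z=P(z)$ has no trajectory running from $\infty$ to $\infty$. The glued surface is $(\widehat{\C}\setminus P^{-1}(0),dz/P)$, and the marked points give $\infty$. The ray shared by $L_t$ and $L_{t+1}$ has asymptotic argument $\pi t/(d-1)$, and lands at the root labeling the region of that corner. A region with $2e-2$ letters $o$ corresponds to a root of multiplicity $e$.
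\end{theorem}

By the residue theorem, $\omega_c$ is the sum of the residues of $dz/P$ on the positive side of $c$. Multiplying the roots by $\xi$ adds $2$ to the numbering.

The roots depend continuously on the weights~\cite{DT}. We also need continuity in two limits:
\begin{enumerate}
\item[(a)] some strips, no two of whose letters are adjacent, collapse to lines while their marked points stay apart;
\item[(b)] one strip becomes infinitely high, and so turns into two half-planes.
\end{enumerate}
In both cases the limit gluing is a sphere carrying a meromorphic form with a single zero, of order $d-2$. So it is the surface of a monic centered polynomial. An exhaustion of it embeds in the approximating surfaces by quasiconformal maps $\psi$ which are translations in flat charts on a fixed neighborhood of $\infty$, and whose dilatations tend to $1$. (In (a) one stretches the neighbors of the thin strips slightly, and in (b) no stretching is needed.) Since the polynomials are monic and centered, $\psi(z)=z+O(1/z)$. The maps $\psi$ thus form a normal family. Every limit is univalent on a punctured sphere, and hence is the identity. Therefore the roots converge.

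Scaling the roots multiplies all the $r_i$ by an arbitrary common non-zero factor. We may therefore assume that
\begin{equation}\label{generic}
 \re\sum\epsilon_ir_i=0\ \Longrightarrow\ \sum\epsilon_ir_i=0\qquad(\epsilon_i\in\{0,\pm1\}).
\end{equation}
We give the label $i$ the sign of $\re r_i$. Let there be $p$ positive and $q$ negative labels. We may also assume $p\ge q$. From now on $n\ge3$, so $p\ge2$.

\medskip

We first study the curve $Y:=Y_{(a,b)}$, where $a,b\ge2$. We call its roots of multiplicities $a$ and $b$ respectively $u$ and $v$, and write $\rho$ for the residue at $u$. In a given diagram, $\rho$ determines all the weights. Off the path from $u$ to $v$ they are constant. On this path they have the form $\pm(\rho+r_I)$, with alternating signs because the inner vertices of the path are simple roots. So the conditions $\re\omega_c>0$ confine $\re\rho$ to an open interval with at least one finite endpoint. If it is non-empty, we obtain a connected subset of $Y$, which we call a \emph{cell}. The corners at the vertex $i$ then have the sign of $i$.

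Every component of $Y$ contains a cell. Indeed, a trajectory from $\infty$ to $\infty$ has a non-zero real period, which makes some $r_I$ or $\rho+r_I$ non-zero and purely imaginary. By~\eqref{generic} and Lemma~\ref{smooth}, this can be avoided on every component.

\begin{definition}
A \emph{state} is a cell together with a finite endpoint of its interval. The value of $\re\omega_c$ at this endpoint is the \emph{length} of $c$. Edges of length zero are \emph{null}. If the other endpoint is finite too, passing to it is called \emph{pushing}. We write $\sim$ between states in the same component of $Y$.
\end{definition}

The lengths at a vertex $i$ add up to $|\re r_i|$. The null edges lie on the path from $u$ to $v$, and by~\eqref{generic} their weights are one and the same function of $\rho$. Deleting them leaves a chain of trees $T_u,T_1,\dots,T_s,T_v$ with $s\ge0$, each of which we read as a cyclic word in its letters. We call the corners where the null edges were attached the \emph{joints}. The two joints of a null edge have opposite signs. So do the two joints of a middle tree, since the sum of its residues is independent of $\rho$. In particular, no two letters of null edges are adjacent.

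For $s=0$, the next move is a version of the gear rotation used by Gendron and Tahar~\cite[Section 5]{GT}.

\begin{lemma}[Rotation]\label{rot}
In a state, advance every joint by one letter in its tree, and number the new diagram so that each null chord moves from $t,t'$ to $t+1,t'+1$. The result is a state in the same component, with the same lengths.
\end{lemma}

\begin{proof}
Let the common value $2\pi\sqrt{-1}\,\omega_c$ of the null chords tend to $\ell>0$. This is a limit of type (a). Consider a null strip with odd letter $t$ and even letter $t'$. When it collapses, the interval $(0,\ell)$ of $L_{t+1}$ is glued to the interval $(-\ell,0)$ of $L_{t'+1}$, coordinates being measured from the marked points. The remainders of these two half-lines are glued to the corresponding halves of $L_{t'-1}$ and $L_{t-1}$. In other words, each tree is glued up separately, except that the marked point of the letter \emph{following} each joint is replaced by a segment of length $\ell$, and these segments are glued in pairs. The limit at $-\ell$ has the same description with the letters \emph{preceding} the joints.

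Hence the limit at $\ell$ of the given diagram is a limit at $-\ell$ of the rotated diagram, with the same strip heights and the same residues. The glued segment reaches $\infty$ along the rays numbered $t$ and $t'$, which gives the stated numbering. All joints change sign, so the new null weights are again one function of $\rho$. Thus the new cell is non-empty, and the closures of the two cells meet in $Y$.
\end{proof}

We display a state with $s=0$ by writing the word of $T_u$ above that of $T_v$, with a bar at each joint. The upper word has $2a-2$ letters $o$, which divide it into \emph{sectors}. Each sector is a succession of \emph{branches} $(C)$, where the parentheses are the two letters of a chord. The same applies to the lower word. A branch $(\,)$ is a \emph{leaf}. We abbreviate a leaf by its label, which thus stands for two letters. Positive and negative leaves lie in alternate sectors.

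Let the two words have $2N_u$ and $2N_v$ letters, so that $N_u+N_v=d-2$. We have three further rules.

\smallskip\noindent\emph{Period.} If both words are invariant under a shift by $2N$ letters, then $\xi^N$ preserves the component. This follows by rotating $2N$ times.

\smallskip\noindent\emph{Transfer.} When the path from $u$ to $v$ has two edges, pushing makes the other edge null. Rereading the same diagram from that edge gives
\begin{equation}\label{T}
 \st{X\,(C_1\J C_2)\,X'}{Z\J Z'}\sim\st{X\J X'}{Z\,(C_2\J C_1)\,Z'}.
\end{equation}

\noindent\emph{Collision.} If $u$ and $v$ are adjacent, let the weight of their chord tend to $+\infty$. By (b), the closure of the cell contains the point of $Y_{(m)}$ whose diagram has two letters $o$ in place of this chord. In particular, for leaves $i$ and $j$,
\begin{equation}\label{E}
 \st{X\J i\,o\,X'}{Z\J j\,o\,Z'}\sim\st{X\,o\,j\J X'}{Z\,o\,i\J Z'},
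\end{equation}
because both sides collide to the cyclic word $o\,i\,o\,X'X\,o\,j\,o\,Z'Z$.

\begin{definition}
A state with $s=0$ is \emph{standard} if all $n$ simple roots are leaves of the upper word. It is \emph{symmetric} if $a=b$ and it has the form
\begin{equation}\label{sym}
 \st{\J i_1\cdots i_q\,o^{2b-2}}{\J j_1\cdots j_q\,o^{2b-2}}
\end{equation}
with $r_{j_e}=-r_{i_e}$ for every $e$.
\end{definition}

\begin{lemma}\label{reduce}
If $a\ge b$ and $b\in\{2,3\}$, then every component of $Y$ contains a standard or a symmetric state.
\end{lemma}

\begin{proof}
\emph{Step 1: an extremal choice.} Let $\Psi$ be the total length of the edges joining a simple root to $u$ or $v$. It is unchanged by rotation and by transfer. There are finitely many states, and we call a state \emph{maximal} if it maximizes $\Psi$ in the given component. Let $h_u(t)$ and $h_v(t)$ be the numbers of edges from $u$ to the joint of $T_u$ and from $v$ to the joint of $T_v$ after $t$ rotations. They change by $\pm1$ at a parenthesis, and stay $0$ at a letter $o$.

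Suppose that the path from $u$ to $v$ has more than one edge. Then pushing is possible. The edges of the path alternately lengthen and shorten, and the null ones lengthen. So $\Psi$ changes at the rate $(-1)^{h_u}+(-1)^{h_v}$. Now $h_u$ and $h_v$ are both even either just before or just after the joint of $T_u$ passes a letter $o$. Hence a maximal state has $s=0$, and satisfies for all $t$
\begin{equation}\label{A}
 h_u(t)\text{ and }h_v(t)\text{ are even}\ \Longrightarrow\ h_u(t)=h_v(t)=0.
\end{equation}
Among the maximal states, call those with the fewest vertices in $T_v$ \emph{extremal}. If $h_u(t)=0$ and $h_v(t)$ is odd, pushing preserves $\Psi$ and makes an edge of $T_v$ null. So an extremal state also satisfies
\begin{equation}\label{B}
 h_u(t)=0\ \Longrightarrow\ h_v(t)=0.
\end{equation}

\emph{Step 2: all branches of an extremal state are leaves.} Suppose that the upper word of an extremal state contains $o\,i_1\cdots i_e\,(C)$, where $C$ has $2c>0$ letters. Choose the state and the branch so that $e\ge0$ is least, and rotate the upper joint to the start of $C$. Then $h_u$ takes the values $0,1,2$ at $t=-1,0,1$. By~\eqref{B} and~\eqref{A}, $h_v(-1)=0$ and $h_v(1)$ is odd, whence $h_v(0)=0$. A transfer gives the maximal state
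\[
 \st{\cdots o\,i_1\cdots i_e\J\cdots}{\cdots(C\J)\cdots}.
\]
Here $h_u(-2e-1)=0$, while $h_v(-t)$ is positive and even for odd $t$ with $0<t<2c$. So~\eqref{A} gives $e\ge c$. Rotate backward $2c$ times and transfer $(C)$ back. This restores $T_v$ and replaces $e$ by $e-c$, a contradiction. Thus $h_u\le1$. Then $h_u$ vanishes at one of any two consecutive times, and~\eqref{B} gives $h_v\le1$.

Consequently the maximum of $\Psi$ is $\sum|\re r_i|$, and every state of the component with $s=0$ whose branches are all leaves is maximal. If an extremal state has no lower leaf, it is standard. We assume from now on that it has one.

\emph{Step 3: the two words have the same pattern.} Put $U:=h_u^{-1}(1)$ and $V:=h_v^{-1}(1)$. By~\eqref{B}, $\emptyset\ne V\subseteq U$.

We claim that some $\tau\in V$ has $\tau+2\notin U$ or $\tau-2\notin U$. Suppose not. An upper letter $o$ gives a time $t$ with $t,t+1\notin U$. Then $V$ misses the six times $t-2,\dots,t+3$, so the lower word has five consecutive letters $o$. This is impossible, since it contains a leaf and only $2b-2\le4$ letters $o$.

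Say $\tau+2\notin U$. The other case is the same, with~\eqref{E} read backward. In both words the leaf at time $\tau$ is followed by $o$, and~\eqref{E} gives another extremal state. Its sets $U'$ and $V'$ arise from $U$ and $V$ by adding $1$ to the elements of $\tau+2N_u\mathbb{Z}$ and of $\tau+2N_v\mathbb{Z}$ respectively. The time $\tau+2N_v+1$ lies in $V'\subseteq U'$. It does not lie in $U$, because $\tau+2N_v$ does. Hence $N_u$ divides $N_v$. On the other hand, comparing the densities of $V\subseteq U$ gives
\[
 1-\frac{b-1}{N_v}\le1-\frac{a-1}{N_u}.
\]
Since $a\ge b$ and $N_v\ge N_u$, we conclude that $a=b$, $N_u=N_v$ and $U=V$.

The leaves now stand in columns, each consisting of two leaves of opposite signs. Rule~\eqref{E} moves a column past a letter $o$ and turns it over. So we can reach the form~\eqref{sym}, with any chosen column first. By moving every column past one more $o$, we can also turn them all over.

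\emph{Step 4: the residues in each column are opposite.} Otherwise, by~\eqref{generic} and Step 3, we may assume $|\re r_{i_1}|>|\re r_{j_1}|$. Rotate once and push. The edge from $j_1$ to $v$ is the first to become null, and we obtain
\[
 \st{((\J))\,i_2\cdots i_q\,o^{2b-2}}{\J j_2\cdots j_q\,o^{2b-2}},
\]
where $j_1$ now hangs from $i_1$. Note that $q\ge2$, because $n\ge3$. After $2b-1$ backward rotations, the upper joint is at $u$ and the lower one is at $j_q$. Transfer $j_q$ to the upper word, and rotate until the upper joint is at $j_1$ again. The lower joint then has the sign opposite to $j_1$, whereas any remaining lower leaves have the sign of $j_1$. So the lower joint is at $v$. Pushing makes the edge from $i_1$ to $j_1$ null. All branches are now leaves, and only $q-1$ of them are in the lower word. This contradicts extremality.
\end{proof}

\begin{lemma}\label{even}
Let $a=b\in\{2,3\}$. A component of $Y$ is even if and only if it contains a symmetric state. An even component contains no standard state. Proposition~\ref{key}(2) holds.
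\end{lemma}

\begin{proof}
For even $d$, replacing $P(z)$ by $P(-z)$ turns the diagram through $d-1$ letters and negates the residues. On the cell of a symmetric state, the relabeling $i_e\leftrightarrow j_e$, $u\leftrightarrow v$ restores both the diagram and the residues. By Theorem~\ref{thmBD}, $P$ is even on this cell, and hence on its component. Conversely, on an even component every diagram has a symmetry exchanging $u$ and $v$. This excludes standard states, since these can be rotated so that $u$ and $v$ have valences $n+1$ and $1$. So Lemma~\ref{reduce} provides a symmetric state.

Symmetric states exist exactly when $\eta=1$. By~\eqref{E} we may take the upper leaves to be positive. Place the joints in one column and push. The two leaves of that column become a middle tree with one edge. Rotating twice and pushing again reinserts them after the next column. So the columns can be permuted at will, and the even components form one orbit of $\mathfrak{S}(\lambda)\times G$. By the period rule, each of them is preserved by $\xi^{(d-2)/2}$, which generates $G$.
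\end{proof}

It remains to compare standard states. Their upper words, which we call \emph{standard words}, are all the cyclic words in $2a-2$ letters $o$ and the $n$ leaves with positive and negative leaves in alternate sectors. A standard word determines a $G$-orbit of components of $Y$. We write $\approx$ between words that determine the same orbit, and call them \emph{equivalent}.

A \emph{place} in a standard word is a corner at $u$. When leaves are moved, we measure their \emph{displacement} in units of two letters, along the word from which they have been deleted. It may wind around that word several times.

\begin{lemma}\label{moves}
The following moves lead to equivalent words.
\begin{enumerate}
\item Moving a block of $e$ consecutive leaves to a place at displacement $0$ or $\pm(e-1)$ modulo $b+e-1$.
\item For $b=2$, replacing $i'\,i\,o\,j\,j'$ by $i\,i'\,o\,j'\,j$.
\end{enumerate}
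\end{lemma}

\begin{proof}
(1) Transfer the leaves $i_1,\dots,i_e$ of the block in this order, rotating once between transfers. The lower word becomes $i_1\cdots i_e\,o^{2b-2}$ with its joint at $i_e$, and the upper joint is where the block was. Transferring them in the reverse order, with backward rotations, gives the same result with the lower joint at $i_1$. The lower word has $b+e-1$ units. So we can remove the block by either procedure, rotate, and insert it by reversing either procedure.

(2) Transfer $i$, rotate twice and transfer $j$. The upper word now contains $i'\,o\J j'$, and the lower word is $i\,o\,j\,o$ with its joint at $j$. Rotate backward three times and transfer $i$ back. Then rotate six times and transfer $j$ back.
\end{proof}

\begin{lemma}\label{words}
Fix two positive labels $i,j$, an ordering $A$ of the other positive labels, and an ordering $B$ of the negative labels. Put
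\[
 W:=i\,j\,A\,o\,B\,o^{2a-3},\qquad W':=j\,i\,A\,o\,B\,o^{2a-3}.
\]
\begin{enumerate}
\item If $b=2$, every standard word is equivalent to $W$ or $W'$. Moreover $W\approx W'$ unless $a$ and $n$ are both even.
\item If $b=3$ and $3$ divides $a$, all standard words are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
A single leaf can move by any multiple of $b$, along a word of $n+a-2$ units. If the prime $b$ does not divide $n+a-2$, it can thus go to any place in a sector of its sign, and all words are equivalent. So assume that $b$ divides $n+a-2$. We use two consequences of Lemma~\ref{moves}(1). A leaf can enter any sector of its sign that holds at least $b-1$ other leaves. Also, a pair can pass over one leaf, which produces all even permutations within a sector.

(1) Here a pair can move by any displacement. So the leaves of one sign can be gathered in any sector of that sign, provided that there are at least two of them. As $p\ge2$, we can gather the negative leaves in some sector and the positive leaves in the preceding one. Even permutations and Lemma~\ref{moves}(2) then lead to $W$ or $W'$.

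Suppose that $a$ and $n$ are odd, so that $a\ge3$. If $p$ is odd and $q$ is even, moving pairs gives
\begin{equation}\label{odd}
 i\,j\,A\,o\,B\,o\,o\ \approx\ i\,o\,o\,j\,A\,o\,B,
\end{equation}
where the rest of the word is omitted. If $p$ is even and $q$ is odd, write $B=l\,B'$. Moving pairs, then $j$, then $l$, gives
\[
 i\,j\,A\,o\,l\,B'\,o\,o\ \approx\ i\,j\,o\,l\,o\,A\,o\,B'\ \approx\ i\,o\,l\,o\,j\,A\,o\,B'\ \approx\ i\,o\,o\,j\,A\,o\,l\,B',
\]
which is again~\eqref{odd}. Moving $i$ past $o\,o\,j$ now yields $W'$.

(2) We have $n\equiv2\pmod3$, so $n\ge5$ and $p\ge3$. Take three positive leaves in cyclic order. Let there be $D$ units between the first and the second, and $D'$ units between the second and the third. The numbers $D$, $D'$ and $D+D'+1$ are not all $1$ modulo $3$. So one of these leaves can be moved next to another, and then all positive leaves can join them.

From a sector with at least three leaves, a pair can be sent to any other sector of the same sign. Indeed, two overlapping pairs need displacements differing by $1$, and only the class $2$ modulo $4$ is forbidden. The other leaves can follow one at a time. Applying this in both directions, we can divide the positive leaves in any proportion between any two positive sectors.

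Since $a\ge3$, there are at least two sectors of each sign. To move a negative leaf to a given place in another negative sector, choose one positive sector on its way and one off its way. Divide the positive leaves between them so that the displacement is a multiple of $3$. Hence the negative leaves can be arranged at will.

We may therefore fix an arrangement of the negative leaves, and a sector holding all the positive leaves, such that this sector is followed by $Z=o^4$ if $q=0$ and by $Z=o\,l\,o$ if $q>0$. It remains to produce an odd permutation of the positive leaves. If $i_1,i_2,i_3$ are the last three, Lemma~\ref{moves}(1) with $e=2,1,3$ in turn gives
\[
 i_1\,i_2\,i_3\,Z\ \approx\ i_3\,Z\,i_1\,i_2\ \approx\ Z\,i_1\,i_3\,i_2\ \approx\ i_1\,i_3\,i_2\,Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Assertion (2) is in Lemma~\ref{even}. Let $b$ be the least entry of $\bb$, and put $a:=m-b$. Then $a\ge b$, with equality only if $\bb=(b,b)$. By Lemmas~\ref{smooth}, \ref{reduce} and~\ref{even}, the non-even components of $Y_\bb$ are exactly those containing a standard state of $Y_{(a,b)}$. A standard state has $N_u=d-1-b$ and lower word $o^{2b-2}$. By the period rule, its component is preserved by $\xi^b$.

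Let $y,y'\in Y_{(m)}$ be the points with diagrams $i\,j\,A\,o\,B\,o^{2m-3}$ and $j\,i\,A\,o\,B\,o^{2m-3}$, numbered alike. They arise by collision from standard states with words $W$ and $W'$.

\emph{The case $\bb=(2,\dots,2)$.} If $n$ is odd, all standard words are equivalent. If $n$ is even, there are at most two classes, and $\xi^2$ generates $G$. In both cases there are at most two non-even components. Now move $r_i$ to $r_j$ within the right half-plane, keeping the diagrams of $y$ and $y'$. The ratio $\delta(y')/\delta(y)=\pm1$ varies continuously. At the end the two points differ by exchanging $\zeta_i$ and $\zeta_j$, so the ratio is $-1$. Thus there are exactly two non-even components, and $\delta$ distinguishes them.

\emph{The case $\bb=(3,\dots,3)$.} By Lemma~\ref{words}(2), the non-even components form one $G$-orbit. Transferring $i$ and $j$ from $W$ gives a state with $N_v=4$ and $N_u=d-6$. So the stabilizer contains $\xi^{4(d-6)}=\xi^{-20}$ as well as $\xi^3$, and there is one non-even component. It contains $y$ and $y'$, which also proves (3).

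\emph{The case where both $2$ and $3$ occur.} Here $Y_\bb$ contains $Y_{(m-2,2)}$ and $Y_{(m-3,3)}$. If $m$ is odd, the components form one $G$-orbit by Lemma~\ref{words}(1). If $m$ is even, then $m\ge8$, and we consider the points of $Y_{(m)}$ with diagrams
\[
 o^{2m-3}\,i\,j\,A\,o\,B,\qquad o^{2m-7}\,j\,o^4\,i\,A\,o\,B,\qquad o^{2m-3}\,j\,i\,A\,o\,B.
\]
Each begins with at least six letters $o$, and so arises by collision from a standard state of either curve. By Lemma~\ref{moves}(1) applied to $j$, the first two are joined modulo $G$ in $Y_{(m-3,3)}$, and the last two in $Y_{(m-2,2)}$. So $W$ and $W'$ give the same $G$-orbit of components of $Y_\bb$, and again there is one orbit. Its stabilizer contains $\xi^2$ and $\xi^3$, by the period rule for the two curves. Hence $Y_\bb$ is connected.
\end{proof}

This finishes the proof of Theorem~\ref{main1}.

\section{Proof of Theorem~\ref{main2}}\label{sec5}

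Let $m\ge2$, and let $Y_\bb^\circ\subseteq Y_\bb$ be the part where the $w_j$ are distinct. We sort the polynomials of the fiber by the number $k$ of their multiple fixed points. The group $\mathfrak{S}(\lambda)\times\mathfrak{S}_k$ permutes the labelings of the fixed points freely and transitively, so
\begin{equation}\label{strata}
 \#\mathfrak{S}(\lambda)\cdot\chi\bigl(\hfib\bigr)=\sum_{k\ge1}\frac1{k!}\sum_{\substack{b_1+\dots+b_k=m\\ b_j\ge2}}\chi(Y_\bb^\circ).
\end{equation}
The residues at the $w_j$ define a morphism $Y_\bb^\circ\to\C^k$ with finite fibers. Hence $\chi(Y_\bb^\circ)$ is the integral, with respect to $\chi$, of the cardinality of these fibers, which is given by Theorem~\ref{thmCP}. A partition $\mathbb{J}$ of the $n+k$ roots contributes on the set where the residues in each of its blocks add up to zero. This set is a non-empty affine space if every block $I$ consisting only of simple roots has $r_I=0$, and it is empty otherwise. Therefore
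\[
 \chi(Y_\bb^\circ)=\sum_{\mathbb{J}}(1-d)^{\#\mathbb{J}-1}\prod_{J\in\mathbb{J}}\frac{(e_J-1)!}{(e_J-\#J)!},
\]
summed over the partitions whose blocks consisting only of simple roots form a family $\mathbb{I}\in\mathfrak{D}(\lambda)$.

Fix $\mathbb{I}$, and put $n_0:=n-|\mathbb{I}|$. The blocks of $\mathbb{I}$ contribute the factor $(1-d)^{\#\mathbb{I}}\prod_I(\#I-1)!$. Any other block has $i\ge0$ simple roots and $l\ge1$ multiple roots. If the latter have total multiplicity $e$, its factor is $(i+e-1)!/(e-l)!$. Put $\phi(y):=1+y^2/(1-y)$. The generating function of such blocks, exponential in $i$ and $l$, is
\[
 E(x,t):=\sum_{i\ge0}\sum_{e\ge1}\frac{t^ix^e}{i!}\,(i+e-1)!\sum_{l=1}^e\frac{[y^e](\phi-1)^l}{l!\,(e-l)!}=\sum_{e\ge1}\frac{[y^e]\phi^e}{e}\Bigl(\frac{x}{1-t}\Bigr)^e.
\]
By the exponential formula, the factor of $\mathbb{I}$ is multiplied in~\eqref{strata} by
\begin{equation}\label{rest}
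 \frac{n_0!}{1-d}\,[x^mt^{n_0}]\exp\bigl((1-d)E(x,t)\bigr)=\frac{(m+n_0-1)!}{(m-1)!}\cdot\frac{[x^m]\exp\bigl((1-d)E(x,0)\bigr)}{1-d}.
\end{equation}
Let $y(x)$ be the power series with $y=x\phi(y)$. Lagrange inversion gives
\[
 [x^e]\log\phi(y(x))=\frac1e[y^{e-1}]\phi'\phi^{e-1}=\frac1e[y^e]\phi^e,
\]
so $E(x,0)=\log\phi(y(x))$. By Lagrange inversion again, the last fraction in~\eqref{rest} equals
\[
 \frac{[x^m]\phi(y(x))^{1-d}}{1-d}=\frac1m[y^{m-1}]\phi'\phi^{-n}=\sum_{k\ge1}\frac1k\binom{-n}{k-1}[y^m](\phi-1)^k=\gamma_{m,n}.
\]
This does not depend on $\mathbb{I}$. Since $m+n_0-1=d-1-|\mathbb{I}|$, summing over $\mathbb{I}$ shows that~\eqref{strata} equals $\gamma_{m,n}\,t_d(\lambda)$. This proves Theorem~\ref{main2}.

\section*{Appendix}

We check both theorems for $m=4$, $n=3$ and general $\lambda$, without using diagrams or Theorem~\ref{thmCP}. Working up to translation, write $P=FQ^2$, where $F=\prod(z-\zeta_i)$ and $Q$ is a monic quadratic. Put
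\[
 x_1^2=\zeta_2-\zeta_3,\qquad x_2^2=\zeta_3-\zeta_1,\qquad x_3^2=\zeta_1-\zeta_2,
\]
and fix $c_i$ with $c_i^2=-1/r_i$. The equations $r_iP'(\zeta_i)=1$ say that $Q(\zeta_i)=\sigma c_ix_i/(x_1x_2x_3)$ for a unique sign $\sigma$ and a choice of $x$ that is unique up to $x\mapsto-x$. The polynomial $Q$ is monic exactly when $\sum Q(\zeta_i)/F'(\zeta_i)=1$. So the fiber is given, modulo $x\mapsto-x$, by
\[
 x_1^2+x_2^2+x_3^2=0,\qquad-\sigma\sum c_ix_i^3=(x_1x_2x_3)^3\ne0.
\]
For each $\sigma$, this is a three-sheeted cyclic cover of a conic with $6+6$ points removed. It is connected because $\sum c_ix_i^3$ has simple zeros on the conic. Thus there are two components, and $\chi=2\cdot3\cdot(2-12)=-60$. Theorem~\ref{main1} gives $1+\varepsilon=2$ components, and Theorem~\ref{main2} gives $\chi=-\frac12\cdot120=-60$.

\end{document}
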